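# A short proof that strictly stable elastic films are local minimizers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bonacini proved that, in dimensions two and three, a strictly stable equilibrium of an epitaxially strained, nonlinearly elastic film is a local minimizer of the total energy. We give a short proof consisting of one Taylor expansion and one Lipschitz truncation. It uses no elliptic estimates and no regularity theory for almost minimal surfaces. It works in every dimension and gives a quantitative inequality.

## 1. The theorem

### Setting

We use the model of [3]. Let $N\ge2$ and $\mathbb T=\mathbb R^{N-1}/\mathbb Z^{N-1}$, and identify functions on $\mathbb T$ with periodic functions. A *profile* is a positive Lipschitz function $g$ on $\mathbb T$. Its graph is $\Gamma_g$, with upward unit normal $\nu_g$, and
$$\Omega_g=\{(x,y)\in\mathbb T\times\mathbb R:0<y<g(x)\}.$$
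Let $\mathcal V_g$ be the space of Lipschitz maps $\overline\Omega_g\to\mathbb R^N$ that vanish on $\{y=0\}$. The data are as follows.

- The elastic density $W\ge0$ is $C^2$ on an open set $\mathcal O\subset\mathbb R^{N\times N}$, for instance $\mathcal O=\{\det>0\}$.
- The surface density $\psi$ is positively one-homogeneous, and is positive and $C^2$ away from the origin. For $\xi\neq0$, the Hessian $D^2\psi(\xi)$ is positive definite on $\xi^\perp$.
- The Dirichlet datum is $u_0(x,y)=(A_0x+q_0(x),0)$, with $A_0$ a matrix and $q_0$ smooth and periodic.

A pair $(g,v)$ is *admissible* if $g$ is a profile, $v-u_0\in\mathcal V_g$, and $\nabla v\in\mathcal O$ a.e. Its energy is
$$F(g,v)=\int_{\Omega_g}W(\nabla v)+\int_{\Gamma_g}\psi(\nu_g).$$

Fix an admissible pair $(h,u)$ such that $h$ is $C^2$, $u$ is $C^2$ up to the boundary, and $\nabla u(\overline\Omega_h)\subset\mathcal O$. Write $\Omega,\Gamma,\nu$ for $\Omega_h,\Gamma_h,\nu_h$, and put
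$$e=W(\nabla u),\quad \sigma=DW(\nabla u),\quad \mathbb C=D^2W(\nabla u),\quad A=D^2\psi(\nu),\quad \mathbf B=\nabla_\Gamma\nu .$$
Divergences of matrices are taken row by row. The pair is *critical* if, for some constant $\Lambda$,
$$\operatorname{div}\sigma=0\ \text{ in }\Omega,\qquad \sigma[\nu]=0\ \text{ and }\ e+\operatorname{div}_\Gamma\big(D\psi(\nu)\big)=\Lambda\ \text{ on }\Gamma. \tag{1}$$

Let $V$ be the closure of $\mathcal V_h$ in $H^1(\Omega;\mathbb R^N)$. A critical pair is *strictly stable* if the following two conditions hold.

**(S1)** There is $c_0>0$ such that $\int_\Omega\mathbb C\nabla z:\nabla z\ge c_0\|z\|_{H^1}^2$ for all $z\in V$.

**(S2)** For every nonzero $\varphi\in H^1(\Gamma)$ with $\int_\Gamma\varphi=0$,
$$\partial^2F[\varphi]:=\int_\Gamma\Big(A\nabla_\Gamma\varphi\cdot\nabla_\Gamma\varphi+\big(\partial_\nu e-\operatorname{tr}(A\mathbf B^2)\big)\varphi^2\Big)-\int_\Omega\mathbb C\nabla v_\varphi:\nabla v_\varphi>0,$$
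where $v_\varphi\in V$ is defined by
$$\int_\Omega\mathbb C\nabla v_\varphi:\nabla z=\int_\Gamma\operatorname{div}_\Gamma(\varphi\sigma)\cdot z\qquad\text{for all }z\in V.$$

In [3] the matrix $A\mathbf B$ is denoted $\mathbf B^\psi$. As in [3], we fix a $C^1$ extension of $u$ slightly above $\Gamma$, with $u-u_0$ periodic. Finally, set
$$E(\phi)=\int_{\mathbb T}\min\{|\nabla\phi|,|\nabla\phi|^2\}.$$

**Theorem.** *Let $N\ge2$ and let $(h,u)$ be a strictly stable critical pair.*

*(i) There are $\delta,c>0$ such that*
$$F(g,v)-F(h,u)\ \ge\ c\,E(g-h)+c\int_{\Omega_g\cap\Omega_h}|\nabla v-\nabla u|^2 \tag{2}$$
*for every admissible pair $(g,v)$ with*
$$|\Omega_g|=|\Omega_h|,\qquad \|g-h\|_\infty\le\delta,\qquad \|\nabla v-\nabla u\|_{L^\infty(\Omega_g)}\le\delta .$$

*(ii) Suppose that $W$ is a quadratic form on $\mathcal O=\mathbb R^{N\times N}$. Then, for any $M$, the last condition may be replaced by $\|\nabla v\|_{L^\infty(\Omega_g)}\le M$, with $\delta$ depending on $M$.*

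The right side of (2) is positive unless $(g,v)=(h,u)$.

### Previous results and what is new

Fusco and Morini [10] proved that strict stability implies local minimality for two-dimensional, linearly elastic films. Bonacini [4] extended this to anisotropic surface energies.

The best result I know for nonlinear elasticity, or for dimension three, is Bonacini's main theorem [3, Theorem 6.5]. It states that $F(g,v)\ge F(h,u)$ in the situation of (i), when $N\in\{2,3\}$, the densities are $C^3$, and $\nabla v$ is close to $\nabla u$ on a fixed larger domain containing $\Omega_g$. Part (i) contains that theorem, and part (ii) contains its companion for linear elasticity [3, Theorem 6.6]. The planar result of [10] needs no bound on $\nabla v$. We do not remove that bound here.

The proof in [3], which is the only one I know, has three stages.

1. It constructs elastic equilibria on nearby domains, using Agmon–Douglis–Nirenberg estimates and the implicit function theorem.
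2. It proves minimality under $W^{2,p}$-small changes of the profile by controlling the second variation along a path of domains. This uses trace estimates in negative fractional Sobolev spaces and a computer-assisted $18\times18$ determinant.
3. It passes to $L^\infty$-small changes through penalized obstacle problems and the regularity theory for almost minimizers of anisotropic perimeter.

The last stage is in the spirit of [2, 6] and is still used for related problems; see [8].

**The main contribution of this note is a proof that needs none of these stages.** We keep the deformation as an independent variable, so no equation is solved on a perturbed domain. Taylor's formula at $(h,u)$ then handles all profiles that are close to $h$ in $W^{1,\infty}$. A general competitor is reduced to this case by Lipschitz truncation, at a cost of order $E(g-h)/|\log\delta|$. The extension to all dimensions and to $C^2$ densities, the estimate (2), and the removal of the larger domain are by-products.

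Several ideas are borrowed. Expansion around Lipschitz-small graphs is familiar from Fuglede [9]. Lipschitz truncation by maximal functions follows Acerbi and Fusco [1], and choosing its level by pigeonholing follows Diening, Málek and Steinhauer [7]. On fixed domains, sufficiency proofs that split a variation into a weak and a concentrated part are due to Grabovsky and Mengesha [11]; see also [5]. Hensel and Laux [12] recently avoided regularity theory in the quantitative isoperimetric inequality by a different argument, based on calibration, slicing and mollification.

We use basic Sobolev theory, including Poincaré's inequality and the compactness of the embedding and of the trace from $H^1$ into $L^2$. Beyond that we use two classical facts.

- **McShane's extension** [13]. A real-valued Lipschitz function on a subset of a metric space extends to the whole space with the same Lipschitz constant.
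- **The Hardy–Littlewood inequality** [14, Chapter I], in its periodic form. If $\mathcal M\beta(x)$ is the supremum of the averages of $|\beta|$ over balls centred at $x$, then $|\{x\in\mathbb T:\mathcal M\beta>\lambda\}|\le C_N\lambda^{-1}\|\beta\|_{L^1(\mathbb T)}$.

## 2. Graph coordinates

Constants $c,C>0$ depend only on $N,W,\psi,h,u$ and, in the proof of (ii), on $M$.

**The extension of $u$.** The gradients of two $C^1$ extensions of $u$ agree on $\Gamma$, so their difference on $\Omega_{h+\delta}$ tends to zero uniformly as $\delta\to0$. It therefore suffices to prove the theorem for one extension. We take the $C^2$ extension given, for small $s>0$, by
$$u(x,h+s)=6u(x,h-s)-8u(x,h-2s)+3u(x,h-3s),\qquad h=h(x).$$
Then $e$ and $\sigma$ are $C^1$, and $\mathbb C$ is continuous, on $\overline\Omega_{h+\eta}$ for some $\eta>0$. All domains below lie in this set.

**The surface energy.** A bar denotes the trace on $\Gamma$, so that $\bar z(x)=z(x,h(x))$. We regard functions on $\Gamma$ as functions of $x$. Put
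$$p=\nabla h,\qquad J=\sqrt{1+|p|^2},\qquad f(q)=\psi(-q,1),\qquad a=D^2f(p).$$
Then $J\nu=(-p,1)$, the area element of $\Gamma$ is $J\,dx$, and the surface energy of $g$ is $\int_{\mathbb T}f(\nabla g)$.

By homogeneity, $D^2\psi(\xi)\xi=0$. A nonzero horizontal vector is never parallel to $(-q,1)$, so $D^2f$ is positive definite everywhere. Consequently the remainder $R(q)=f(p+q)-f(p)-Df(p)\cdot q$ satisfies, uniformly in $x$,
$$R(q)\ge c\min\{|q|,|q|^2\}\ \text{ for all }q,\qquad R(q)\le C|q|^2\ \text{ for }|q|\le1. \tag{3}$$
For $|q|\le1$ this is Taylor's formula. For $|q|>1$, convexity gives $R(q)\ge|q|R(q/|q|)$.

Extend $\nu$ independently of $y$. Since $A\nu=0$, we have $\nu\cdot\partial_\nu(D\psi(\nu))=0$, so the tangential and full divergences of $D\psi(\nu)$ agree. The horizontal part of $D\psi(\nu)$ is $-Df(p)$. Thus the last equation in (1) reads
$$\bar e-\operatorname{div}\big(Df(p)\big)=\Lambda . \tag{4}$$

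**The coupling term.** Let $\sigma_i$ be the $i$-th column of $\sigma$. For $\phi\in H^1(\mathbb T)$ define
$$L\phi:=\sum_{i<N}\partial_i(\phi\,\bar\sigma_i)=\bar\sigma[(\nabla\phi,0)]-\phi\,\overline{\partial_y\sigma}\,[(-p,1)]. \tag{5}$$
The second equality follows from the chain rule and $\operatorname{div}\sigma=0$.

## 3. The quadratic form

On $H=\{\phi\in H^1(\mathbb T):\int_{\mathbb T}\phi=0\}\times V$ consider
$$Q(\phi,z)=\int_\Omega\mathbb C\nabla z:\nabla z+\int_{\mathbb T}\Big(a\nabla\phi\cdot\nabla\phi+\overline{\partial_ye}\,\phi^2-2L\phi\cdot\bar z\Big).$$

**Lemma 1.** *For all $(\phi,z)\in H$ we have $Q(\phi,z)\ge c\big(\|\phi\|_{H^1}^2+\|z\|_{H^1}^2\big)$.*

*Proof.* Let $\varphi=\phi/J$, so that $\int_\Gamma\varphi=0$. We first show that
$$Q(\phi,z)=\partial^2F[\varphi]+\int_\Omega\mathbb C\nabla(z-v_\varphi):\nabla(z-v_\varphi). \tag{6}$$
A tangent field $X$ on $\Gamma$ satisfies $J\operatorname{div}_\Gamma X=\sum_{i<N}\partial_i(JX_i)$. The rows of $\sigma$ are tangent by (1), so $J\operatorname{div}_\Gamma(\varphi\sigma)=L\phi$. Hence $\int_{\mathbb T}L\phi\cdot\bar z=\int_\Omega\mathbb C\nabla v_\varphi:\nabla z$, and (6) reduces to
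$$\int_\Gamma\Big(A\nabla_\Gamma\varphi\cdot\nabla_\Gamma\varphi+\big(\partial_\nu e-\operatorname{tr}(A\mathbf B^2)\big)\varphi^2\Big)=\int_{\mathbb T}\Big(a\nabla\phi\cdot\nabla\phi+\overline{\partial_ye}\,\phi^2\Big). \tag{7}$$

To prove (7), write $\langle\alpha,\beta\rangle=a\nabla\alpha\cdot\nabla\beta$, summed over components when $\alpha,\beta$ are vector-valued. Since $A=J\,D^2\psi(-p,1)$ and $A\nu=0$,
$$A\nabla_\Gamma\varphi\cdot\nabla_\Gamma\varphi=J\langle\varphi,\varphi\rangle,\qquad \operatorname{tr}(A\mathbf B^2)=\sum_{i\le N}A\nabla_\Gamma\nu_i\cdot\nabla_\Gamma\nu_i=J\langle\nu,\nu\rangle .$$
The product rule, together with $J^2=1+|p|^2$ and $|\nu|=1$, gives
$$\begin{aligned}
\langle\phi,\phi\rangle&=J^2\langle\varphi,\varphi\rangle+2J\varphi\langle J,\varphi\rangle+\varphi^2\langle J,J\rangle,\\
\langle p,\varphi^2p\rangle&=\varphi^2\langle p,p\rangle+2J\varphi\langle J,\varphi\rangle,\\
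\langle p,p\rangle&=\langle J\nu,J\nu\rangle=\langle J,J\rangle+J^2\langle\nu,\nu\rangle .
\end{aligned}$$
So the left side of (7) equals
$$\int_{\mathbb T}\Big(\langle\phi,\phi\rangle-\langle p,\varphi^2p\rangle+J\,\partial_\nu e\,\varphi^2\Big).$$
For a smooth vector field $X$ on $\mathbb T$, integration by parts and (4) give
$$\int_{\mathbb T}\langle p,X\rangle=\sum_{i<N}\int_{\mathbb T}\partial_i\big(Df(p)\big)\cdot\nabla X_i=\int_{\mathbb T}\operatorname{div}\big(Df(p)\big)\operatorname{div}X=-\int_{\mathbb T}\nabla\bar e\cdot X .$$
By density this also holds for $X=\varphi^2p\in W^{1,1}$. Since $p\cdot\nabla\bar e+J\partial_\nu e=J^2\,\overline{\partial_ye}$, we obtain (7), and hence (6).

By (6), (S1) and (S2), $Q$ is positive on $H\setminus\{0\}$. Coercivity follows by the usual compactness argument. Write $Q=\|\cdot\|_*^2+P$, where
$$\|(\phi,z)\|_*^2=\int_\Omega\mathbb C\nabla z:\nabla z+\int_{\mathbb T}a\nabla\phi\cdot\nabla\phi .$$
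By (S1) and Poincaré's inequality, $\|\cdot\|_*$ is an equivalent Hilbert norm on $H$. The form $P$ is weakly sequentially continuous, because $L:H^1\to L^2$ is bounded while $\phi\mapsto\phi$ and $z\mapsto\bar z$ are compact into $L^2(\mathbb T)$.

If the lemma failed, there would be $U_j\rightharpoonup U$ in $H$ with $\|U_j\|_*=1$ and $Q(U_j)\to0$. Then $P(U)=-1$. Thus $U\ne0$ and $Q(U)=\|U\|_*^2-1\le0$, a contradiction. ∎

## 4. Lipschitz-small perturbations

**Lemma 2.** *There are $\varepsilon,c>0$ with the following property. Let $k=h+\chi$, where $\int_{\mathbb T}\chi=0$ and $\|\chi\|_{W^{1,\infty}}\le\varepsilon$. Let $w\in\mathcal V_k$ satisfy $\|\nabla w\|_\infty\le\varepsilon$. Then*
$$F(k,u+w)-F(h,u)\ge c\int_{\mathbb T}|\nabla\chi|^2+c\int_{\Omega_k}|\nabla w|^2 .$$
*If $W$ is a quadratic form on $\mathbb R^{N\times N}$, the bound on $\nabla w$ is not needed.*

*Proof.* Here $o(1)$ denotes quantities that tend to zero as $\varepsilon\to0$, uniformly in $\chi$, $w$ and the point considered.

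The map $\Phi(x,y)=(x,\,y\,k(x)/h(x))$ is bi-Lipschitz from $\Omega$ onto $\Omega_k$, and $\|\Phi-\mathrm{id}\|_{W^{1,\infty}}\le C\varepsilon$. Put
$$z=w\circ\Phi\in\mathcal V_h,\qquad t^2=\|\chi\|_{H^1}^2+\|z\|_{H^1}^2 .$$
Changing variables and using the uniform continuity of $\mathbb C$, we get
$$\int_{\Omega_k}|\nabla w|^2\le Ct^2,\qquad \int_{\Omega_k}\mathbb C\nabla w:\nabla w=\int_\Omega\mathbb C\nabla z:\nabla z+o(1)t^2. \tag{8}$$
On $\Omega_k$, Taylor's formula gives
$$W(\nabla u+\nabla w)=e+\sigma:\nabla w+\tfrac12\mathbb C\nabla w:\nabla w+o(1)|\nabla w|^2. \tag{9}$$
This is the only use of the bound on $\nabla w$. For quadratic $W$ the remainder vanishes.

Next we expand the terms that do not involve $w$:
$$\begin{aligned}
&\int_{\mathbb T}\Big(\int_{h}^{k}e\,dy+f(p+\nabla\chi)-f(p)\Big)\\
&\qquad=\int_{\mathbb T}\big(\bar e\chi+Df(p)\cdot\nabla\chi\big)+\frac12\int_{\mathbb T}\big(\overline{\partial_ye}\,\chi^2+a\nabla\chi\cdot\nabla\chi\big)+o(1)t^2 .
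\end{aligned} \tag{10}$$
By (4), the first integral on the right equals $\Lambda\int_{\mathbb T}\chi=0$.

It remains to treat the term linear in $w$. Since $w(x,k(x))=\bar z(x)$, the divergence theorem and (1) give
$$\int_{\Omega_k}\sigma:\nabla w=\int_{\mathbb T}\sigma(x,k(x))[(-\nabla k,1)]\cdot\bar z-\int_{\Omega_k\setminus\Omega}\operatorname{div}\sigma\cdot w .$$
By continuity, $\operatorname{div}\sigma=o(1)$ on $\Omega_k\setminus\Omega$. By $\bar\sigma[(-p,1)]=0$ and (5),
$$\begin{aligned}
\sigma(x,k(x))[(-\nabla k,1)]&=\chi\,\overline{\partial_y\sigma}\,[(-p,1)]-\bar\sigma[(\nabla\chi,0)]+o(1)|\chi|\\
&=-L\chi+o(1)|\chi| .
\end{aligned}$$
The function $m(x)=\sup_{0<y<k(x)}|w(x,y)|$ is at most $\int_0^{h(x)}|\partial_yz|\,dy$, so $\|m\|_{L^2}\le Ct$. Both error terms are therefore bounded by $o(1)\int_{\mathbb T}|\chi|m\le o(1)t^2$, and
$$\int_{\Omega_k}\sigma:\nabla w=-\int_{\mathbb T}L\chi\cdot\bar z+o(1)t^2. \tag{11}$$

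Combining (8)–(11) yields
$$F(k,u+w)-F(h,u)=\tfrac12Q(\chi,z)+o(1)t^2 .$$
For small $\varepsilon$, Lemma 1 and the first estimate in (8) finish the proof. ∎

## 5. Truncation

We recall a standard inequality, valid for every periodic Lipschitz map $\alpha$ and all $x,x'\in\mathbb R^{N-1}$:
$$|\alpha(x)-\alpha(x')|\le C|x-x'|\big(\mathcal M|\nabla\alpha|(x)+\mathcal M|\nabla\alpha|(x')\big). \tag{12}$$
To see it, let $r=|x-x'|$. Integration along rays shows that the average of $|\alpha-\alpha(x)|$ over $B_r(x)$ is at most $r\,\mathcal M|\nabla\alpha|(x)$, and likewise at $x'$. Now average the triangle inequality over $B_r(x)\cap B_r(x')$, which fills a fixed fraction of each ball.

**Lemma 3.** *Let $0<\delta<\frac12\min\{1,\min h\}$. Let $g=h+\phi$ be a profile with $\int_{\mathbb T}\phi=0$ and $\|\phi\|_\infty\le\delta$. Let $w\in\mathcal V_g$ satisfy $\|\nabla w\|_\infty\le\ell$. Then there are a profile $k=h+\chi$, a map $\hat w\in\mathcal V_k$, and measurable sets $Z\subset\mathbb T$ and $D\subset\Omega_g\cap\Omega_k$ such that:*

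*(a) $\int_{\mathbb T}\chi=0$, $\ \|\chi\|_{W^{1,\infty}}\le C\delta^{1/4}$, and $\|\nabla\hat w\|_\infty\le C\ell$;*

*(b) $\nabla\chi=\nabla\phi$ a.e. outside $Z$, and $\nabla\hat w=\nabla w$ a.e. in $D$;*

*(c) the error $\rho:=|\Omega_g\setminus D|+|\Omega_k\setminus D|+\int_Z|\nabla\chi|^2$ satisfies $\rho\le C\,E(\phi)/|\log\delta|$.*

*Here $C$ depends only on $N$ and $h$.*

*Proof.* **The level.** Let $\mu(\lambda)=\int_{\{|\nabla\phi|>\lambda\}}|\nabla\phi|$. By Fubini's theorem, $\int_0^1\mu(\lambda)\,d\lambda=E(\phi)$. The integral of $1/\lambda$ over $[\delta^{1/2},\delta^{1/4}]$ is $|\log\delta|/4$. Hence some $\lambda$ in this interval satisfies $\lambda\mu(\lambda)\le4E(\phi)/|\log\delta|$. Set
$$Z=\{\mathcal M|\nabla\phi|>2\lambda\}.$$
On $Z$, the maximal function of $|\nabla\phi|\mathbf 1_{\{|\nabla\phi|>\lambda\}}$ exceeds $\lambda$. The Hardy–Littlewood inequality gives $|Z|\le C\mu(\lambda)/\lambda$, and therefore
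$$\delta|Z|\le\lambda^2|Z|\le C\,E(\phi)/|\log\delta| . \tag{13}$$

**The profile.** By (12), $\phi$ is $C\lambda$-Lipschitz outside $Z$. Extend this restriction by McShane's theorem and cut the extension off at $\pm\delta$. This gives a $C\lambda$-Lipschitz function $\chi_0$ on $\mathbb T$ with $|\chi_0|\le\delta$ and $\chi_0=\phi$ outside $Z$. (If $Z=\mathbb T$, take $\chi_0=0$.)

Put $\chi=\chi_0-\int_{\mathbb T}\chi_0$. Then $|\chi|\le2\delta$, so $k=h+\chi$ is a profile. The assertions about $\chi$ in (a) and (b) hold, since Lipschitz functions have equal gradients a.e. on the set where they coincide. As $\phi$ has mean zero,
$$|\Omega_g\triangle\Omega_k|=\|\chi-\phi\|_{L^1}\le2\|\chi_0-\phi\|_{L^1}\le4\delta|Z|. \tag{14}$$

**The deformation.** Let
$$K=\Omega_{h-\delta}\cup\{(x,y)\in\Omega_g:x\notin Z\}.$$
Then $K\subset\Omega_g$ and $|\Omega_g\setminus K|\le2\delta|Z|$. We claim that $w$ is $C\ell$-Lipschitz on $K$.

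Take two points $(x,y)$ and $(x',y')$ of $K$, lifted to $\mathbb R^N$. If one of them, say $(x,y)$, lies in $\Omega_{h-\delta}$, put $\gamma=h-\delta$. Otherwise $x,x'\notin Z$, and we put $\gamma=g$. In both cases $0<\gamma\le g$, we have $y=s\gamma(x)$ for some $s\in(0,1)$, and $\mathcal M|\nabla\gamma|\le C$ at $x$ and $x'$.

The map $\alpha=w(\cdot,s\gamma(\cdot))$ satisfies $|\nabla\alpha|\le C\ell(1+|\nabla\gamma|)$ a.e. So (12) gives
$$|\gamma(x)-\gamma(x')|\le C|x-x'|,\qquad |w(x,y)-w(x',s\gamma(x'))|\le C\ell|x-x'| .$$
The vertical segment from $(x',s\gamma(x'))$ to $(x',y')$ lies in $\Omega_g$ and has length at most $|y-y'|+C|x-x'|$. This proves the claim.

Extend $w|_K$ componentwise by McShane's theorem, and let $\hat w$ be the restriction of the extension to $\overline\Omega_k$. It vanishes on $\{y=0\}$, because $K\supset\Omega_{h-\delta}$. With $D=K\cap\Omega_k$, (a) and (b) hold. Finally, (14) and the bound on $|\Omega_g\setminus K|$ give $\rho\le C(\delta+\lambda^2)|Z|$, so (c) follows from (13). ∎

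## 6. Proof of the theorem

Let $(g,v)$ be as in the theorem, with $\delta$ small. Apply Lemma 3 to $\phi=g-h$ and $w=v-u$. In case (i) take $\ell=\delta$, and in case (ii) take $\ell=M+\|\nabla u\|_\infty$. Put $\hat v=u+\hat w$.

By (a), Lemma 2 applies to $(k,\hat w)$ when $\delta$ is small. Using (b) and $|\Omega_g\setminus D|\le\rho$, we obtain
$$F(k,\hat v)-F(h,u)\ge c\int_{\mathbb T\setminus Z}|\nabla\phi|^2+c\int_{\Omega_g}|\nabla w|^2-C\rho. \tag{15}$$

We now compare $(g,v)$ with $(k,\hat v)$. The densities $W(\nabla v)$ and $W(\nabla\hat v)$ are bounded by $C$ and agree a.e. in $D$. So the elastic energies differ by at most $C\rho$. By (b), the difference of the surface energies is
$$\int_{\mathbb T}\big(f(\nabla g)-f(\nabla k)\big)=-\int_{\mathbb T}(\phi-\chi)\operatorname{div}\big(Df(p)\big)+\int_Z\big(R(\nabla\phi)-R(\nabla\chi)\big).$$
Since $\|\phi-\chi\|_{L^1}=|\Omega_g\triangle\Omega_k|\le\rho$ and $|\nabla\chi|\le1$, (3) gives
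$$F(g,v)-F(k,\hat v)\ge c\int_Z\min\{|\nabla\phi|,|\nabla\phi|^2\}-C\rho. \tag{16}$$

Adding (15) and (16) and using (c), we find
$$F(g,v)-F(h,u)\ge\Big(c-\frac{C}{|\log\delta|}\Big)E(\phi)+c\int_{\Omega_g}|\nabla v-\nabla u|^2 .$$
For small $\delta$ this implies (2). ∎
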